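\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global significance of no-signaling tests\\in event-ready CHSH experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adenier and Khrennikov reported a violation of the no-signaling principle in the data of Hensen \emph{et al}, after varying the window that defines an event-ready detection. We determine the significance of such a scan when the apparatus may have memory. For $M$ nested windows, of which those holding at least a fraction $f$ of the trials are examined, we obtain the exact exponent of the worst-case $p$-value. The critical value of the joint statistic for the four no-signaling equalities is $(4(1-f)+o(1))\ln M$, whereas it stays bounded for independent trials. A local model attains this value, and for $f<1/2$ it defeats the conventional analysis even after a Bonferroni correction. We give explicit bounds at the sample sizes of the experiment, and a test that is valid with memory and whose sensitivity does not depend on $M$.
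\end{abstract}

\section{Introduction}

Relativity forbids a choice made in one laboratory from affecting what is recorded in another before light could have crossed the distance between them.

In a Bell-CHSH test \cite{Bell,CHSH}, Alice and Bob choose settings $a,b\in\{0,1\}$ and obtain results $x,y\in\{\pm1\}$. The no-signaling principle requires the distribution of each result to be independent of the distant setting. Quantum theory and local realism both obey it, so a significant violation would cast doubt on the experiment itself.

In the experiment of Hensen \emph{et al} \cite{Hensen}, a third station announces which trials are to be used, according to whether photons arrive within a time window. Adenier and Khrennikov \cite{AK} varied this window after the fact. They found samples in which the no-signaling equalities appear to fail, and reported a $p$-value of $0.0125$ for one of them.\footnote{Bednorz \cite{Bednorz} examined a related anomaly, in the distribution of the settings among event-ready trials, and applied Bonferroni factors to it. Recent work on Bell tests with signaling data \cite{Maquedano,Broom} asks a different question, namely how much nonlocality remains once signaling is present.} This is a local $p$-value: it takes no account of the other windows that were examined.

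Rigorous $p$-values that allow for memory are available for local realism \cite{Barrett,Bierhorst,Zhang,Elkouss} and for no-signaling \cite{Liang}, provided that the selection of trials is not made in hindsight. The effect of a scan is also well understood for independent observations \cite{Miller,Gross}. For a scan of an apparatus with memory, Hensen \emph{et al} pointed out that local $p$-values are unreliable, but did not derive a global one \cite{HensenSecond}. General results on adaptive sampling give the order of magnitude of the effect, though not its constant or its tail exponent \cite{BenDavid,BenEliezer,Alon}.

We determine both (Theorem~\ref{main}), construct a test that avoids the resulting penalty (Theorem~\ref{test}), and bound the global significance of the value reported in \cite{AK} (Table~\ref{table}). We use only published numbers, and do not reanalyze the raw data.

\section{Theory}

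\subsection{Testing the no-signaling principle in one window}

\subsubsection{Models with memory}

A run consists of $n$ trials. In trial $i$, the event-ready station produces a \emph{tag} $\tau_i$, which contains the detection times and any other information used for filtering. Alice and Bob then choose $a_i,b_i$ and obtain $x_i,y_i$.

We call a model \emph{no-signaling} if, given all earlier trials and $\tau_i$, the four pairs of settings are equally likely and the marginal probabilities satisfy
\begin{equation}\label{NS}
\begin{aligned}
S_{\mathrm B\to\mathrm A_a}&=p_{\mathrm A}(+|a0)-p_{\mathrm A}(+|a1)=0,\qquad a=0,1,\\
S_{\mathrm A\to\mathrm B_b}&=p_{\mathrm B}(+|0b)-p_{\mathrm B}(+|1b)=0,\qquad b=0,1.
\end{aligned}
\end{equation}
The tag may depend in any way on earlier trials, as it may in the null hypothesis of the Bell test itself \cite{Elkouss,HensenSecond}. Local models with memory are a special case.

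A \emph{window} is a set of tag values. We consider a fixed family of $M$ windows. The family is \emph{nested} if the possible tags can be labeled $1,\dots,M+1$ so that window $k$ accepts exactly the tags $\tau\le k$.

\subsubsection{Statistics with a finite sample}

Take a window that contains $N$ trials, of which $N_{ab}$ have settings $ab$. The conventional statistic $\chi^2$ of \cite{AK} is the sum of $(\hat S/\sigma)^2$ over the four equalities (\ref{NS}). Here $\hat S$ is a difference of two observed frequencies $\hat p$, and $\sigma^2$ is the sum of the two variances $\hat p(1-\hat p)/N_{ab}$.\footnote{We set $\chi^2=0$ if some $N_{ab}$ vanishes. A term with $\sigma=0$ counts as $0$ if $\hat S=0$, and as $+\infty$ otherwise.}

We also use a version that exploits the known probabilities of the settings. Give each trial the score
\begin{equation}\label{score}
s=\Big(x(-1)^b\,1_{a=0},\ \ x(-1)^b\,1_{a=1},\ \ y(-1)^a\,1_{b=0},\ \ y(-1)^a\,1_{b=1}\Big).
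\end{equation}
Its expectation is half the vector of the four quantities in (\ref{NS}). With $V$ the sum of the scores in the window, put
\begin{equation}
T=2|V|^2/N .
\end{equation}
This is what $\chi^2$ becomes when $N_{ab}=N/4$ and $\hat p(1-\hat p)$ is replaced by $1/4$. We write $N_k$, $V_k$, $T_k$ for the values in window $k$.

\subsubsection{Bounding the statistical error}

For $r>0$, define
\begin{equation}
G_r(V,N)=\Big(\frac{r}{N+r}\Big)^2\exp\Big(\frac{|V|^2}{2(N+r)}\Big).
\end{equation}

\begin{lemma}\label{mix}
In a no-signaling model, let each trial be selected or not on the basis of its tag and of the earlier trials. Let $V,N$ be the running score and count of the selected trials, and $V',N'$ those of the others. Then $G_r(V,N)$ and $G_r(V,N)\,G_r(V',N')$ are nonnegative supermartingales starting at $1$.
\end{lemma}

\begin{proof}
Condition on the past and on the tag, and let $\lambda\in\mathbb R^4$. By (\ref{NS}), $x(-1)^b$ is a fair sign for each value of $a$. Hence
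\[
\E\exp\big(2\lambda_1s_1+2\lambda_2s_2\big)=\tfrac12(\cosh2\lambda_1+\cosh2\lambda_2)=\cosh(\lambda_1+\lambda_2)\cosh(\lambda_1-\lambda_2)\le\exp(\lambda_1^2+\lambda_2^2).
\]
The same holds for Bob's two components. The Cauchy-Schwarz inequality then gives $\E\exp(\lambda\cdot s)\le\exp(|\lambda|^2/2)$. Therefore
\[
\exp\big(\lambda\cdot V-\tfrac12N|\lambda|^2+\lambda'\cdot V'-\tfrac12N'|\lambda'|^2\big)
\]
is a supermartingale for all $\lambda,\lambda'$. Average it over vectors $\lambda,\lambda'$ with independent centered Gaussian components of variance $1/r$. This gives the product, and taking $\lambda'=0$ instead gives the single factor.
\end{proof}

The averaging step is the method of mixtures \cite{Robbins}. We shall combine it with Ville's inequality: a nonnegative supermartingale starting at $1$ ever reaches $1/\alpha$ with probability at most $\alpha$.

\subsection{Testing over many windows}

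\subsubsection{The global $p$-value}

Fix $f\in(0,1)$, and examine all the windows that hold at least $fn$ trials. The global $p$-value attached to an observed maximum $t$ is
\begin{equation}
P^*(t)=\sup\ \Pr\big(\text{some window has } N_k\ge fn \text{ and } T_k\ge t\big),
\end{equation}
where the supremum is over no-signaling models. Its behavior is governed by
\begin{equation}\label{rate}
I(z)=\min_{f\le g\le1}\frac{\big(z-\sqrt{1-g}\,\big)_+^2}{g}=
\begin{cases}
0, & z\le\sqrt{1-f},\\[2pt]
\big(z-\sqrt{1-f}\,\big)^2/f, & \sqrt{1-f}\le z\le 1/\sqrt{1-f},\\[2pt]
z^2-1, & z\ge1/\sqrt{1-f}.
\end{cases}
\end{equation}
To obtain the closed form, put $g=\sin^2\phi$ and note that $(z-\cos\phi)/\sin\phi$ has derivative $(1-z\cos\phi)/\sin^2\phi$.

\begin{theorem}\label{main}
Fix $f\in(0,1)$ and $z>0$. Let $M\to\infty$ with $\ln M=o(n)$, and put $t=4z^2\ln M$.
\begin{enumerate}
\item[(a)] For every family of $M$ windows, $P^*(t)\le M^{-I(z)+o(1)}$.
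\item[(b)] For nested windows, there is a local model in which some window with $N_k\ge fn$ has both $T\ge t$ and $\chi^2\ge t$, with probability at least $M^{-I(z)-o(1)}$. This probability tends to $1$ if $z<\sqrt{1-f}$.
\item[(c)] For nested windows, restricting the supremum to models with independent trials gives $M^{-z^2+o(1)}$.
\end{enumerate}
In particular, $P^*(t)=M^{-I(z)+o(1)}$ for nested windows.
\end{theorem}

At any fixed significance level, the critical value of $T$ is thus
\begin{equation}\label{critical}
\big(4(1-f)+o(1)\big)\ln M .
\end{equation}
Nested windows overlap heavily, and by (c) they cost nothing in the exponent when the trials are independent. With memory they are as costly as any family of $M$ windows can be. For $z\ge1/\sqrt{1-f}$ the cost is the full Bonferroni factor $M^{1+o(1)}$.

The conventional analysis fares worse. It assigns to $\chi^2=t$ the $p$-value $(1+t/2)\exp(-t/2)=M^{-2z^2+o(1)}$. If $f<1/2$, choose $1/2<z^2<1-f$. By (b), a local model then produces, with probability tending to $1$, a conventional $p$-value that tends to zero \emph{even after multiplication by $M$}.

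\subsubsection{Upper bound}

The following bound holds at every sample size.

\begin{proposition}\label{upper}
Let $\delta>0$, $u\ge0$, $\ell=\sqrt{2\ln M}$, and
\[
f_\delta=\frac{f+\delta}{1+2\delta},\qquad c=\max_{f_\delta\le g\le1}\big(u\sqrt g+\ell\sqrt{1-g}\,\big).
\]
For any $M\ge2$ windows and any no-signaling model,
\[
\Pr\big(\text{some window has } N_k\ge fn \text{ and } T_k>2(1+\delta/f)c^2\big)\le2(1+1/\delta)^4\exp(-u^2/2).
\]
\end{proposition}

\begin{proof}
Let $V_{\rm all}$ be the sum of all $n$ scores. For window $k$, put $A=N_k+\delta n$, $B=n-N_k+\delta n$, $g=A/(A+B)$ and $V_k'=V_{\rm all}-V_k$. Rotate the pair $(V_k/\sqrt A,\,V_k'/\sqrt B)$ into
\[
U=\sqrt g\,\frac{V_k}{\sqrt A}+\sqrt{1-g}\,\frac{V'_k}{\sqrt B}=\frac{V_{\rm all}}{\sqrt{n(1+2\delta)}},\qquad
D_k=\sqrt{1-g}\,\frac{V_k}{\sqrt A}-\sqrt g\,\frac{V'_k}{\sqrt B}.
\]
The vector $U$ does not depend on $k$. Apply Lemma~\ref{mix} to all the trials with $r=2\delta n$, and to window $k$ and its complement with $r=\delta n$. This gives
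\[
\E\exp\big(|U|^2/2\big)\le(1+1/\delta)^2,\qquad \E\exp\big((|U|^2+|D_k|^2)/2\big)\le(1+1/\delta)^4 .
\]
By Markov's inequality and a union bound, outside an event of the stated probability we have $|U|\le u$ and $|U|^2+|D_k|^2\le u^2+\ell^2$ for all $k$.

Assume these inequalities, and let $N_k\ge fn$, so that $g\ge f_\delta$. Inverting the rotation gives
\[
|V_k|/\sqrt A\le\sqrt g\,|U|+\sqrt{1-g}\,\sqrt{u^2+\ell^2-|U|^2}.
\]
Put $g_0=u^2/(u^2+\ell^2)$. If $g\ge g_0$, the right side increases with $|U|$ on $[0,u]$, so it is at most $u\sqrt g+\ell\sqrt{1-g}\le c$. If $g<g_0$, the Cauchy-Schwarz inequality bounds it by $\sqrt{u^2+\ell^2}=u\sqrt{g_0}+\ell\sqrt{1-g_0}$. This is again at most $c$, because $g_0>f_\delta$. Finally, $A/N_k\le1+\delta/f$.
\end{proof}

\subsubsection{A local model}\label{local}

For any trial, write
\begin{equation}\label{eps}
\eps=\tfrac12\big(x(-1)^b+y(-1)^a\big).
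\end{equation}
This is the component of $s$ along the unit vector $(1,1,1,1)/2$. Every window therefore satisfies
\begin{equation}\label{Teps}
T\ge2Z^2,\qquad Z=\frac1{\sqrt N}\sum_{i\ \text{in the window}}\eps_i .
\end{equation}

Let Alice and Bob share a fresh fair sign $\omega_i$ in each trial, and output
\begin{equation}\label{model}
x_i=\omega_i(-1)^{a_i},\qquad y_i=\omega_i(-1)^{b_i}.
\end{equation}
This model is local and has perfect detection efficiency. It gives $\eps_i=\omega_i(-1)^{a_i+b_i}$, so the $\eps_i$ are independent fair signs, and they are independent of the settings. Ordinary communication between trials lets the event-ready station choose $\tau_i$ as a function of $\eps_1,\dots,\eps_{i-1}$.

\subsubsection{Steering the tags}

The station will behave as if one unknown window contained a signal, and will place its tags so as to locate that window efficiently. The rule is the posterior matching scheme of feedback coding \cite{Horstein,Burnashev,Shayevitz}, applied to pure noise. A similar reversal is used in source coding with feedforward \cite{Pradhan}.

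\begin{lemma}\label{steer}
Let $\eps_1,\eps_2,\dots$ be independent copies of a bounded random variable with mean $0$ and variance $1$. Fix $g,\eta\in(0,1)$ and $v\ge0$. Consider $M$ nested windows, with $M\to\infty$ and $\ln M=o(n)$. One can choose each $\tau_i$ as a function of $\eps_1,\dots,\eps_{i-1}$ so that, with probability at least $M^{-v^2-o(1)}$, some window has
\begin{equation}\label{goal}
|N_k/n-g|\le\eta,\qquad Z_k\ge\big(v\sqrt g+\sqrt{1-g}-\eta\big)\sqrt{2\ln M}.
\end{equation}
If $v=0$, this probability tends to $1$.
\end{lemma}

\begin{proof}
Put $L=\ln M$, $\rho=\eta/3$, $\zeta=\rho g(1-g)$, and
\[
\nu=v\sqrt{\frac{2L}{n}},\qquad \mu=(1-\rho)\sqrt{\frac{2L}{n\,g(1-g)}} .
\]
Both $\mu$ and $\nu$ tend to $0$, while $\mu\sqrt n\to\infty$. We take $n$ large enough that all the factors below lie between $1/2$ and $2$.

\emph{The rule.} The station keeps a probability vector $\pi_i$ on the windows, with $\pi_0$ uniform. It takes for $\tau_i$ the largest $j$ such that $\sum_{k\ge j}\pi_{i-1}(k)\ge g$. Call this sum $q_i$, so that
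\begin{equation}\label{qi}
g\le q_i\le g+\max_k\pi_{i-1}(k).
\end{equation}
Let $X_i(k)$ be $1$ if $\tau_i\le k$ and $0$ otherwise. The update is
\begin{equation}\label{update}
\pi_i(k)=\pi_{i-1}(k)\,\frac{1+\eps_i\big(\nu+\mu(X_i(k)-q_i)\big)}{1+\nu\eps_i}.
\end{equation}
It preserves the total mass, since $\sum_k\pi_{i-1}(k)X_i(k)=q_i$.

\emph{An auxiliary law.} Define a law $Q$ as follows. Draw a window $\theta$ uniformly, and write $X_i=X_i(\theta)$ and $\xi_i=X_i-q_i$. Given $\theta$ and the past, let $\eps_i$ have density $1+\eps(\nu+\mu\xi_i)$ with respect to its true law. Its conditional mean is then $\nu+\mu\xi_i$.

Let $\mathcal F_i$ be generated by $\eps_1,\dots,\eps_i$. By induction and Bayes' rule, $\pi_i$ is the law of $\theta$ given $\mathcal F_i$, and $\eps_i$ has density $1+\nu\eps$ given $\mathcal F_{i-1}$. Once $\theta$ is ignored, the $\eps_i$ are thus independent and identically distributed under $Q$. In the next three steps, expectations refer to $Q$, and $o_Q$, $O_Q$ denote orders in $Q$-probability.

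\emph{Step 1: a law of large numbers.} Let $w_j$ be $\mathcal F_{j-1}$-measurable, with $|w_j|\le1$. We claim that
\begin{equation}\label{lln}
\sum_{j\le n}w_j\xi_j=o_Q(n).
\end{equation}
For $i\le j$, let $C_{ij}$ be the covariance of $X_i$ and $X_j$ given $\mathcal F_{j-1}$. For fixed $i$, the process $R_j=\sum_k\pi_j(k)X_i(k)$, $j\ge i-1$, is a martingale with values in $[0,1]$. By (\ref{update}),
\[
R_j-R_{j-1}=\frac{\mu\,C_{ij}\,\eps_j}{1+\nu\eps_j}.
\]
The conditional second moment of this increment is at least $\mu^2C_{ij}^2/2$. The second moments of all the increments add up to at most $1/4$. Hence $\sum_{j\ge i}\E C_{ij}^2\le1/(2\mu^2)$, and so $\sum_{j\ge i}\E|C_{ij}|\le\sqrt{n/2}/\mu$.

Since $\E(\xi_j|\mathcal F_{j-1})=0$, we have $\E(\xi_i\xi_j|\mathcal F_{j-1})=C_{ij}$. It follows that
\[
\E\Big(\sum_jw_j\xi_j\Big)^2\le2\sum_{i\le j}\E|C_{ij}|\le\frac{\sqrt2\,n^2}{\mu\sqrt n}=o(n^2),
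\]
which proves (\ref{lln}).

\emph{Step 2: no window acquires a large weight.} Let $i^*$ be the first $i$ with $\max_k\pi_i(k)>\zeta$, and let $m=\min(i^*,n)$. By (\ref{qi}), $q_j\in[g,g+\zeta]$ for $j\le m$. Use the identity $\xi_j^2=(1-2q_j)\xi_j+q_j(1-q_j)$, and apply (\ref{lln}) with $w_j=(1-2q_j)1_{j\le m}$. This gives
\[
\sum_{j\le m}\xi_j^2\le n\,g(1-g)(1+\rho)+o_Q(n).
\]
By (\ref{update}), $\ln(M\pi_m(\theta))$ is the sum over $j\le m$ of $\ln(1+Y_j)$, where $Y_j=\mu\xi_j\eps_j/(1+\nu\eps_j)$. Given $\theta$ and the past, $\eps_j$ has density $(1+\nu\eps_j)(1+Y_j)$. Expanding $(1+Y)\ln(1+Y)=Y+Y^2/2+O(|Y|^3)$, we find that the $j$th term has conditional mean $\mu^2\xi_j^2/2+O(\mu^2(\mu+\nu))$. Its conditional variance is $O(\mu^2)$. Chebyshev's inequality for the stopped martingale now yields
\[
\ln\big(M\pi_m(\theta)\big)\le(1-\rho)^2(1+\rho)L+o_Q(L)\le(1-\rho)L+o_Q(L).
\]
Thus $\pi_m(\theta)\to0$ in $Q$-probability. On the other hand, $\pi_m$ is the conditional law of $\theta$, so $Q(\pi_m(\theta)>\zeta)\ge\zeta\,Q(i^*\le n)$. We conclude that $Q(i^*\le n)\to0$.

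\emph{Step 3: the window $\theta$ satisfies (\ref{goal}).} With $Q$-probability tending to $1$, all the $q_j$ lie in $[g,g+\zeta]$. By (\ref{lln}), $N_\theta=\sum_jq_j+o_Q(n)$, which gives the first part of (\ref{goal}) and $N_\theta\ge gn-o_Q(n)$.

Given $\theta$ and the past, $X_j\eps_j$ has mean $X_j(\nu+\mu(1-q_j))$. Moreover, $1-g-\zeta\ge(1-\rho)(1-g)$. Hence
\[
\sum_jX_j\eps_j\ge N_\theta\big(\nu+\mu(1-\rho)(1-g)\big)-O_Q(\sqrt n).
\]
Dividing by $\sqrt{2LN_\theta}$ gives $Z_\theta/\sqrt{2L}\ge v\sqrt g+(1-\rho)^2\sqrt{1-g}-o_Q(1)$. Since $2\rho<\eta$, the second part of (\ref{goal}) follows.

\emph{Step 4: return to the true law.} The event that some window satisfies (\ref{goal}) depends only on the $\eps_i$, and its $Q$-probability tends to $1$. If $v=0$, the $\eps_i$ have their true law under $Q$, and we are done. Otherwise, the logarithm of the likelihood ratio is $\sum_i\ln(1+\nu\eps_i)$. Under $Q$ it has mean $(v^2+o(1))L$ and variance $O(L)$. Restricting to the event on which it is at most $v^2L+o(L)$ shows that the true probability is at least $M^{-v^2-o(1)}$.
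\end{proof}

\subsubsection{Passing to the conventional statistic}

Inequality (\ref{Teps}) concerns $T$. The next lemma transfers it to $\chi^2$, with a constant that we shall need in Section~\ref{application}.

\begin{lemma}\label{conv}
Suppose that the settings are independent and uniform, and independent of the whole sequence $(\tau_i,\eps_i)$. Condition on that sequence. If a window has $N\ge245$ and $Z\ge z_0+\beta$, where $z_0>0$ and $0<\beta\le1/z_0$, then
\[
\Pr\big(\chi^2<2z_0^2\big)\le\frac{4}{N\beta^2}.
\]
\end{lemma}

\begin{proof}
Suppose first that all the $N_{ab}$ are positive. Put $H=\sum_{ab}1/N_{ab}=16(1+h)/N$, so that $h\ge0$. Let $m^{\mathrm A}_{ab}$, $m^{\mathrm B}_{ab}$ and $m_{ab}$ be the means of $x(-1)^b$, $y(-1)^a$ and $\eps$ over the trials of the window with settings $ab$.

We have $\hat S_{\mathrm B\to\mathrm A_a}=(m^{\mathrm A}_{a0}+m^{\mathrm A}_{a1})/2$, with $\sigma^2\le(1/N_{a0}+1/N_{a1})/4$, and similarly for Bob. By the Cauchy-Schwarz inequality,
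\[
\chi^2\ge\frac{\big(\sum m^{\mathrm A}_{ab}\big)^2+\big(\sum m^{\mathrm B}_{ab}\big)^2}{H}\ge\frac{2\big(\sum m_{ab}\big)^2}{H}=\frac{2(Z+D)^2}{1+h},
\]
where $D$ is defined by $\sum m_{ab}=4(Z+D)/\sqrt N$.

Given the $N_{ab}$, the trials are partitioned uniformly at random among the four pairs of settings. Hence $\sum m_{ab}$ has mean $4Z/\sqrt N$ and variance $(H-16/N)\sum_i(\eps_i-\bar\eps)^2/(N-1)$. So $D$ has mean $0$ and variance at most $w=hN/(N-1)$.

If $\chi^2<2z_0^2$, then $Z+D<z_0(1+h/2)$, and therefore $-D>\beta-h/(2\beta)$. When $w<\beta^2$, Cantelli's inequality bounds the probability of this event by
\[
\frac{w}{w+(\beta-h/(2\beta))^2}\le\frac{w}{\beta^2}.
\]
The bound $w/\beta^2$ is trivial when $w\ge\beta^2$.

It remains to average $h$. For $j\ge1$,
\[
\frac1j\le\frac1{j+1}+\frac1{(j+1)(j+2)}+\frac8{(j+1)(j+2)(j+3)}.
\]
If $j$ is binomial with parameters $N$ and $1/4$, the mean of $1/((j+1)\cdots(j+r))$ is at most $4^r/((N+1)\cdots(N+r))$. Let $p_0\le4(3/4)^N$ be the probability that some $N_{ab}$ vanishes, and set $h=0$ on that event. Then $\E h\le3/N+128/N^2+p_0$. Since $N\ge245$ and $\beta^2\le Z^2\le N$, we obtain $p_0+\E w/\beta^2\le4/(N\beta^2)$.
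\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}

(a) Suppose that $I(z)>0$, since otherwise there is nothing to prove, and take $0<I'<I(z)$. By (\ref{rate}), $\sqrt{gI'}+\sqrt{1-g}<z$ for all $g\in[f,1]$. Put $u=\ell\sqrt{I'}$ in Proposition~\ref{upper}. By compactness, there is a fixed $\delta>0$ for which $2(1+\delta/f)c^2<2z^2\ell^2=t$. Hence $P^*(t)=O(M^{-I'})$, and we let $I'$ increase to $I(z)$.

(b) Take any $v>\sqrt{I(z)}$, or $v=0$ if $z<\sqrt{1-f}$. By (\ref{rate}) and continuity, there are $g\in(f,1)$ and $\eta\in(0,g-f)$ with $v\sqrt g+\sqrt{1-g}-\eta>z$. Apply Lemma~\ref{steer} to the model (\ref{model}). With the probability given there, some window has $N_k\ge fn$ and $Z_k\ge z'\ell$, for a fixed $z'>z$. This window has $T\ge t$ by (\ref{Teps}).

Choose such a window as a function of the $\eps_i$, and apply Lemma~\ref{conv} with $z_0=z\ell$ and $\beta=1/z_0$. It shows that $\chi^2\ge t$ with conditional probability $1-O(\ln M/n)$. Finally, let $v$ decrease to $\sqrt{I(z)}$.

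(c) Condition on the tags and sort the trials by tag. They remain independent, and each window is now an initial segment. Lemma~\ref{mix} with $r=\delta n$ and Ville's inequality bound the probability by
\[
(1+1/\delta)^2\exp\Big(-\frac{t}{4(1+\delta/f)}\Big),
\]
for every $\delta>0$. For the reverse inequality, use the model (\ref{model}) with all tags equal to $1$. Cram\'er's moderate deviation estimate for $n$ fair signs gives $\Pr(Z\ge z\ell)=M^{-z^2+o(1)}$. \qed

\medskip
Part (b) also holds for a grid of $M=M_1M_2$ windows that is nested in each of two parameters, when $\ln M_1$ and $\ln M_2$ are of the same order. Split the run into two blocks, with lengths proportional to $\ln M_1$ and $\ln M_2$. In each block, apply Lemma~\ref{steer} to one parameter, and give the other a value that every window accepts. The counts and the sums add, and the probabilities multiply.

\subsection{A test that does not depend on the resolution}

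A scan ignores the order in which the trials occurred, and this is what the local model exploits. A remedy is to let the tag of each trial define a window, and to apply that window to later trials only. The use of earlier observations as thresholds is borrowed from online learning \cite{Wu}, and the resulting test belongs to the family of test supermartingales \cite{Zhang,Liang}.

Let the tags be real numbers, and fix $r>0$ before the run. Let $V^{(j)}$ and $N^{(j)}$ be the score and the count of the trials $i$ with $j<i\le n$ and $\tau_i\le\tau_j$. Both are zero if $j\ge n$. Define
\begin{equation}
E_n=\sum_{j\ge1}\frac{G_r\big(V^{(j)},N^{(j)}\big)}{j(j+1)} .
\end{equation}

\begin{theorem}\label{test}
\begin{enumerate}
\item[(a)] In every no-signaling model, $\Pr(E_n\ge1/\alpha\text{ for some }n)\le\alpha$. Thus $\min(1,1/E_n)$ is a valid $p$-value under any stopping rule.
\item[(b)] Let the trials be independent with a common law, which may depend on $n$. Suppose that, for some unknown $k$, $\Pr(\tau\le k)=g$ with $g>0$ fixed, and that $\E(s|\tau)$ equals a constant vector $\gamma$ on $\{\tau\le k\}$. If $n|\gamma|^2\to\infty$, $r=o(n)$ and $\ln(n/r)=o(n|\gamma|^2)$, then
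\[
\ln E_n\ge(1-o_P(1))\,ng|\gamma|^2/2,
\]
whatever the number and the distribution of the tag values.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each $G_r(V^{(j)},N^{(j)})$ is a supermartingale by Lemma~\ref{mix}, and the weights add up to $1$. Apply Ville's inequality.

(b) Let $F$ be the distribution function of the tag, and fix $\eta\in(0,1)$. Since $\Pr(F(\tau)<u)\le u$, a trial has $\tau\le k$ and $F(\tau)\ge(1-\eta)g$ with probability at least $\eta g$. Except with probability at most $(1-\eta g)^J$, some trial $j\le J$ has both properties. Given the first $J$ trials, Chebyshev's inequality yields
\[
N^{(j)}=nF(\tau_j)+O_P(\sqrt n),\qquad V^{(j)}=nF(\tau_j)\gamma+O_P(\sqrt n).
\]
Keeping only this term of $E_n$, we get
\[
\ln E_n\ge(1-\eta-o_P(1))\,ng|\gamma|^2/2-2\ln(1+n/r)-\ln\big(J(J+1)\big).
\]
Let $n\to\infty$, then $J\to\infty$, then $\eta\to0$.
\end{proof}

For example, $r=n/\ln n$ is suitable whenever $n|\gamma|^2/\ln\ln n\to\infty$. In the situation of (b), the window $k$ has $T=(2+o_P(1))ng|\gamma|^2$, so the test returns a $p$-value of at most $\exp(-(1-o_P(1))T/4)$. This is the exponent that Lemma~\ref{mix} would give had the right window been named in advance. It is reached even when $T$ lies below the critical value (\ref{critical}) of a scan.

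\section{Application to the Hensen \emph{et al} experiment}\label{application}

\subsection{The reported effect}

The predefined window of \cite{Hensen} contains 245 trials. Adenier and Khrennikov \cite{AK} shifted its start between $-50$ and $20$~ns. They also varied, between 0 and 250, the required number of preceding attempts without an invalid marker. One sample of 1242 trials gave $\chi^2=12.75$.

We treat this scan as a grid that is nested in each parameter, and we examine the windows with at least 245 trials. We take $n=1242$. A longer run could only increase the worst-case probability, because a model can place the extra tags outside every window. Theorem~\ref{main} is asymptotic, so we use a simpler rule that can be analyzed at this size.

\subsection{A local model at the actual sample size}

Suppose that the grid contains a subgrid of $2^{d_1}\times2^{d_2}$ windows, and put $d=d_1+d_2$. Alice and Bob follow (\ref{model}). The station keeps a set of candidate windows, initially the whole subgrid, and proceeds in $d$ stages.

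In each stage it picks a tag accepted by exactly half of the candidates, bisecting first one parameter and then the other. It repeats this tag until the sum of the $\eps_i$ in the stage reaches $\pm5$. It keeps the accepting half if the sum is $+5$, and the other half otherwise.

The last candidate contains exactly the $K$ stages that ended at $+5$, and $K$ is binomial with parameters $d$ and $1/2$. If this window has fewer than 245 trials, the model brings it up to 245 with trials in which Bob reverses his output. These have $\eps_i=0$. All remaining trials receive a tag outside every window. The settings are still independent of the sequence $(\tau_i,\eps_i)$.

\subsubsection{Length of the search}

The construction fits in the run if the stages take at most $1242-245=997$ trials. Let $W_m$ be the sum after $m$ trials of a stage. Then $\cos(0.24\,W_m)/\cos^m(0.24)$ is a martingale, and it is positive until the stage ends. The duration $\Lambda$ of a stage therefore satisfies $\E\cos^{-\Lambda}(0.24)\le1/\cos(1.2)$. By Markov's inequality, the search is too long with probability at most
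\[
p_d=\cos^{997}(0.24)/\cos^d(1.2).
\]
This is below $10^{-5}$ for $d\le16$, and below $0.004$ for $d=23$.

\subsubsection{Probability of a large value}

The duration of a stage has mean 25 and variance 400. By symmetry, it is independent of the final sign. The chosen window has sum $5K$, so it reaches $Z\ge z_1$ when both 245 and the total duration of its $K$ stages are at most $25K^2/z_1^2$. Cantelli's inequality gives
\begin{equation}\label{finite}
\Pr(Z\ge z_1)\ge\sum_{K\ge z_1\sqrt{245}/5}\binom dK2^{-d}\varphi_K-p_d,\qquad
\varphi_K=\frac{(K^2/z_1^2-K)^2}{(K^2/z_1^2-K)^2+0.64K},
\end{equation}
provided that $K>z_1^2$ throughout the sum. In that range $\varphi_K$ increases with $K$.

For $T\ge12.75$, it suffices to take $z_1^2=6.375$. The sum starts at $K=8$, and $\varphi_8,\dots,\varphi_{12}$ are at least $0.448$, $0.704$, $0.834$, $0.900$ and $0.935$.

For $\chi^2\ge12.75$, take $z_1=2.87$. The sum starts at $K=9$, and $\varphi_9,\dots,\varphi_{12}$ are at least $0.107$, $0.417$, $0.659$ and $0.796$. Lemma~\ref{conv}, with $z_0^2=6.375$ and $\beta=0.345$, then allows us to multiply (\ref{finite}) by $0.86$.

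\subsection{Is the reported violation globally significant?}

The step sizes of the scan are not stated in \cite{AK}. We assume unit steps for the marker threshold, which gives $d_2=7$, and we consider three steps for the offset. Table~\ref{table} follows from (\ref{finite}), with $\varphi_K$ replaced by $\varphi_{12}$ for $K>12$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Offset step & $d$ & $\chi^2\ge12.75$ & $T\ge12.75$\\
\hline
1 ns & 13 & 0.027 & 0.17\\
0.1 ns & 16 & 0.12 & 0.40\\
1 ps & 23 & 0.48 & 0.81\\
\hline
\end{tabular}
\caption{Lower bounds on the probability that a local model with 1242 trials reaches the reported value in some window with at least 245 trials. Each entry is a lower bound on the corresponding global $p$-value. The local $p$-value given in \cite{AK} is $0.0125$.}\label{table}
\end{table}

With steps of $0.1$~ns or finer, the reported value is not globally significant at the $5\%$ level, for either statistic. With steps of 1~ns, our bounds establish this for $T$, but not for $\chi^2$.

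\section{Discussion}

\subsection{Relevance of memory}

It is argued in \cite{AK} that event-ready sampling is fair because it precedes the choice of the settings, and that memory has little effect on the $p$-values. The first statement is correct for a window fixed in advance, and the second for the binomial CHSH test on such a window \cite{Bierhorst,Elkouss}. Neither extends to a scan. Although a tag carries no information about its own trial, later tags can reveal how that trial turned out, and a window chosen in hindsight can use this information.

Memory of this kind does not undermine the original Bell test, whose null hypothesis already includes it. It does affect a scan for CHSH violations. Take $x=y=+1$, and let $\eps_i$ in Lemma~\ref{steer} be the standardized indicator of winning the CHSH game. With probability tending to $1$, some window with at least $fn$ trials then exceeds the local winning probability by $(1-o(1))\sqrt{2(1-f)\ln M}$ standard deviations.

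The failure of the Bonferroni correction for $\chi^2$ has an additional cause. The four equalities are computed from the same counts, and are not independent. In the model (\ref{model}), the scores $x(-1)^b$ and $y(-1)^a$ of the two signaling directions are identical. This is why the conventional exponent $t/2$ must be replaced by $t/4$, even for independent trials.

\subsection{Relation to adaptive sampling}

The bisection of Section~\ref{application} adapts a known construction for threshold functions \cite{BenDavid,BenEliezer}. Together with \cite{Alon}, that work shows that the largest sum of $n$ fair signs over $M$ adaptively queried thresholds is of order $\sqrt{n\ln M}$. To our knowledge, the sharp constant in (\ref{critical}) and the exponent (\ref{rate}) are new, even for a scalar score. They require the finer rule of Lemma~\ref{steer}, and the separation in Proposition~\ref{upper} of the fluctuation shared by all windows from the part specific to each.

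\subsection{Scope of the results}

We have assumed perfectly random settings. The upper bounds concern $T$, while the lower bounds hold for both $T$ and $\chi^2$.

Our local models are worst cases, as the definition of a $p$-value requires. They are not meant to reproduce the measured arrival times or correlations, and they do not prove that the apparatus was free of signaling. Table~\ref{table} concerns the one value of $\chi^2$ tabulated in \cite{AK}. It does not address larger values elsewhere in the scan, or the extent of the region with small local $p$-values.

\section{Conclusion}

When the apparatus may have memory, the significance of a scan over event-ready windows depends on the resolution of the scan. The worst-case exponent is given by (\ref{rate}), and a local model attains it. On a fine grid, the value reported for the Hensen \emph{et al} data is not globally significant.

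Checking the no-signaling principle beyond the predefined window remains worthwhile. It can be done with a valid $p$-value by applying each window only to the trials recorded after that window was specified.

\end{document}
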